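\documentclass{llncs}
\usepackage{amsmath,amssymb,mathpartir}

\newtheorem{construction}{Construction}
\newcommand{\mel}{MEL}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sn}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Ts}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\lM}{\mathsf M}
\newcommand{\lO}{\mathsf O}
\newcommand{\lP}{\mathsf P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A Modular Logic for Quantum Round Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We give a logic for proving lower bounds on distributed quantum
  algorithms. It is the logic of classical round elimination with the
  distributive law weakened to the modular law. We show that it is sound for
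  bounded-error algorithms whose entanglement spread across each edge is
  bounded, whatever the dimension of their states, and that it still derives
  the classical lower bound for maximal matching. Such algorithms therefore
  need exactly $2\Delta-1$ rounds for bipartite maximal matching in maximum
  degree $\Delta$. The result allows unlimited classical computation,
  stabilizer computation and maximally entangled states, followed by
  arbitrary local operations and boundedly many further qubits of
  communication. For these resources we also obtain an $\Omega(\Delta)$
  bound for maximal independent set. The previous quantum lower bound for
  both problems was $\Omega(\log\Delta/\log\log\Delta)$. This answers a
  question of Flin, Li and Suomela for a class of algorithms that contains
  their own. For unbounded spread the question remains open.
\end{abstract}

\section{Introduction}

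A distributed graph algorithm runs on the graph that it studies. The nodes
exchange messages with their neighbors in rounds, and each node then
announces its part of a solution. In the LOCAL model~\cite{linial} the only
cost is the number of rounds. Maximal matching is a basic problem of this
model. On $n$-node graphs of maximum degree $\Delta$ it can be solved in
$O(\Delta+\log^* n)$ rounds~\cite{pr}. Balliu et al.~\cite{bbhors} proved
that the linear term is necessary, and Brandt and Olivetti~\cite{bo} found
that the bipartite problem takes exactly $2\Delta-1$ rounds. Both proofs use
\emph{round elimination}~\cite{brandt}, which repeatedly trades one round of
an algorithm for a slight relaxation of the problem.

Much less is known when nodes may exchange qubits~\cite{gkm}. Round
elimination is then unsound: there is a problem for which it gives an
$\Omega(\Delta)$ bound but which has a constant-round quantum
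algorithm~\cite{ghz}. Recently Flin, Li and Suomela~\cite{fls} showed that
quantum algorithms even color cycles in constant time with high probability.
This removes the $\log^* n$ term from maximal matching, and they ask whether
the other term can be improved too: can a maximal matching or a maximal
independent set be found in $o(\Delta)$ quantum rounds
\cite[Problem~2]{fls}? As they note, the only lower bound is
$\Omega(\log\Delta/\log\log\Delta)$~\cite{kmw,lp}. Their algorithm also
shows where the difficulty lies. It uses maximally entangled states whose
dimension grows as the error shrinks, and no anonymous finite-dimensional
algorithm achieves error zero~\cite{prob1}. A lower bound must therefore be
uniform in the dimension.

Our starting point is that the lower bound for matching needs only a small
part of Boolean logic. Round elimination manipulates sets of local views.
Their quantum counterparts are subspaces, which violate the distributive
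law. As Birkhoff and von Neumann observed~\cite{bvn}, subspaces satisfy the
weaker \emph{modular} law whenever they have a well-behaved dimension. This
remains true when the dimension is normalized and passes to a limit, which
is the situation that we face.

We isolate the reasoning that survives as a formal system, \emph{modular
elimination logic} (\mel{}). We derive the $2\Delta-1$ bound in \mel{},
using the modular law once per round. We then show that a sequence of
quantum algorithms with vanishing error yields a model of \mel{}, provided
that their \emph{entanglement spread} is bounded. Spread~\cite{hw,harrow}
measures how far a state is from being maximally entangled on its support,
and it places no limit on the amount of entanglement. The conclusion
(Theorem~\ref{thm:main}) is that an algorithm of bounded spread that runs for
$2\Delta-2$ rounds finds a maximal matching of a worst-case two-colored tree
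with probability tending to zero. So these algorithms cannot save even one
round.

The hypothesis on spread is a real restriction, and we do not settle the
question of~\cite{fls} without it. In particular we do not cover arbitrary
messages of $\Theta(\log n)$ qubits. We do cover the classical model,
stabilizer algorithms with messages of any size, and the algorithms
of~\cite{fls}. To our knowledge this includes every algorithm for which a
quantum advantage in the LOCAL model has been
published~\cite{lnr,ghz,lcl,fls}. Any faster algorithm for matching must use
a resource that none of them uses.

\textbf{Basics of Quantum Networks.} A node knows $n$, its degree, a
numbering of its ports and a unique identifier from $\{1,\dots,N\}$, where
$N\ge n$. In a bipartite problem it also knows whether it is black or white,
and the white nodes produce the output. Each edge starts with a maximally
entangled state of a dimension chosen by the algorithm. An algorithm with
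$T$ rounds has local steps $0,\dots,T$, each an arbitrary quantum operation
with finitely many outcomes on finite-dimensional registers. Each step
before the last sends every neighbor a message, which has a classical and a
quantum part. All operations and dimensions may depend on $n$.

Suppose that a bipartite pure state has $r$ nonzero squared Schmidt
coefficients, of which $\lambda$ is the largest. Its spread is
$\log_2(r\lambda)$. An edge of a tree divides a run of an algorithm between
two parties. Purify every random choice and measurement, except for the
classical messages on this edge. Once its two endpoints have sent $i$ and
$j$ messages across it, with $|i-j|\le1$, the parties share a pure state.
This state depends on the classical parts of those messages, and is defined
up to local isometries. The algorithm has \emph{spread at most $s$} if the
expectation of $r\lambda$ is at most $2^s$. We require this for all $i,j$
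and all edges of all $n$-node trees of maximum degree at most $\Delta$, with
any ports and identifiers, distinct or not.

There is a simple sufficient condition, which makes sense on all graphs.
Call an algorithm \emph{$b$-limited} if it runs in two phases as follows.
\begin{enumerate}
\item Nodes apply stabilizer operations: they prepare qubits, apply Clifford
  gates and measure Pauli operators. They may also create maximally
  entangled states of any dimension and forward their halves. Quantum
  messages have any size.
\item Local operations are arbitrary, and at most $b$ qubits cross each edge.
\end{enumerate}
In both phases nodes may send any classical messages computed from
identifiers, ports, random bits and outcomes of the first phase. A bit that
depends on a measurement in the second phase is charged as a qubit. We show
that a $b$-limited algorithm can be run with spread at most $2b$. The
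algorithms of~\cite{fls} measure maximally entangled states once, with
boundedly many outcomes, and then continue classically. They are $b$-limited
with $b$ independent of $n$, since it suffices to forward those outcomes.

\textbf{Outline.} Section~\ref{sec:syntax} gives the rules of \mel{}, and
Section~\ref{sec:derive} carries out round elimination for matchings with
them. Section~\ref{sec:semantics} builds models from quantum algorithms and
proves the lower bounds. Section~\ref{sec:related} discusses earlier work
and the remaining case. The appendices contain the simulation arguments and
an example.

\section{Syntax of \mel{}}
\label{sec:syntax}

The logic describes a conversation on the two-colored $\Delta$-regular tree.
At each \emph{stage} $t=0,\dots,T$ the nodes of one color, the
\emph{senders}, address those of the other color, the \emph{receivers}. The
roles alternate. At stage $T$ the senders are white, and they announce an
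output label from a finite set $\Lambda$ on each edge. Stage $-1$ precedes
all communication. A formula is a property of an edge at one stage.
Figure~\ref{fig:analogy} compares the classical and quantum readings.

\begin{figure}[t]
\centering
\begin{tabular}{|l|c|l|}
\hline
Classical round elimination & \mel{} & Quantum model\\
\hline
set of views of an edge & $A$ & projection\\
union & $A\vee B$ & join of projections\\
complement & $\neg A$ & annihilator across the edge\\
some extension lies in $A$ & $\exists A$ & support of an average\\
forbidden configuration & $\Rc_t,\ \Sn_t$ & vanishing probability\\
distributive law & modular law & dimension formula\\
\hline
\end{tabular}
\caption{Classical and Quantum Readings of \mel{}}
\label{fig:analogy}
\end{figure}

The formulas of stage $t$ are generated by
\[ A,B ::= \bot \mid A\vee B \mid \neg A \mid \exists A' \mid I, \]
where $A'$ is a formula of stage $t+1\le T$, and a set of labels
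$I\subseteq\Lambda$ is allowed only when $t=T$. We write $\top$ for
$\neg\bot$ and $A\wedge B$ for $\neg(\neg A\vee\neg B)$. Each stage has three
judgments.
\begin{itemize}
\item Entailment: $A\le B$. We write $A\equiv B$ for entailment in both
  directions.
\item Exclusion at a receiver: $\Rc_t(A_1,\dots,A_\Delta)$. It says that a
  receiver never has $A_i$ on its $i$th edge for all $i$ simultaneously.
\item Exclusion at a sender: $\Sn_t(A_1,\dots,A_\Delta)$, which says the same
  of a sender.
\end{itemize}
The arguments of an exclusion form a multiset. We write $A^j$ for $j$ copies
of $A$, and fill a list of fewer than $\Delta$ arguments with copies of
$\top$.

\subsection{Lattice Connectives}

Entailment is a preorder in which $\bot$ is least and $\vee$ is a least upper
bound. Negation reverses entailment, and $\neg\neg A\equiv A$. Thus $\wedge$
is a greatest lower bound. Output labels are classical, so
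$I\vee J\equiv I\cup J$ and $\neg I\equiv\Lambda\setminus I$. For general
formulas we assume neither distributivity nor excluded middle, but only
\begin{mathpar}
\inferrule*[right=Modular]{A\le C}{(A\vee B)\wedge C\le A\vee(B\wedge C)}
\end{mathpar}
Let $\X$ be either exclusion judgment and $\Gamma$ a multiset of $\Delta-1$
formulas. We may strengthen an argument, and we may distinguish cases on one
edge at a time:
\begin{mathpar}
\inferrule*[right=Mono]{\X(A,\Gamma)\\ B\le A}{\X(B,\Gamma)}

\inferrule*[right=Cases]{\X(A,\Gamma)\\ \X(B,\Gamma)}{\X(A\vee B,\Gamma)}
\end{mathpar}

\subsection{The Quantifier}

The formula $\exists A$ says that the next message could make $A$ true. The
quantifier is monotone and satisfies
\[ \exists\bot\equiv\bot,\qquad \exists\top\equiv\top,\qquad
   \exists(A\vee B)\equiv\exists A\vee\exists B. \]
Two rules remove a stage:
\begin{mathpar}
\inferrule*[right=Receive]
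{\Rc_t(A_1,\dots,A_\Delta)}
{\Sn_{t-1}(\exists A_1,\dots,\exists A_\Delta)}

\inferrule*[right=Send]
{\Sn_t(\neg A_1,\dots,\neg A_\Delta)}
{\Rc_{t-1}(\neg\exists A_1,\dots,\neg\exists A_\Delta)}
\end{mathpar}
The first expresses that the messages to a receiver come from disjoint
subtrees, so that events which are possible separately are possible
together. The second expresses that a sender is never forced into an
excluded configuration.

\section{Formal Round Elimination in \mel{}}
\label{sec:derive}

We treat a family of problems modeled on the relaxed matchings
of~\cite{bbhors,bo}, and use their labels $\lM$ (matched), $\lP$ (pointer)
and $\lO$ (other).

\begin{definition}
  Let $0\le x<\Delta$ and $1\le y<\Delta$. In the problem $\Pi(x,y)$, white
  nodes label their edges with $\lM,\lP,\lO$ so that
  \begin{enumerate}
  \item every node has at most $y$ edges labeled $\lM$;
  \item a black node with an edge labeled $\lP$ has an edge labeled $\lM$;
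  \item a white node with no edge labeled $\lM$ has at most $x$ edges
    labeled $\lO$.
  \end{enumerate}
\end{definition}
Maximal matching is $\Pi(0,1)$: a matched white node writes $\lO$ on its
other edges, and an unmatched one writes $\lP$ on all its edges. The whole
elimination argument preserves the following pattern of four exclusions.

\begin{definition}[Certificate]
  Let $\X$ be one of $\Rc_t,\Sn_t$, let $\Y$ be the other, and let
  $1\le j,k\le\Delta$. A \emph{$(j,k)$-certificate for $\X$} consists of
  formulas $M,U,P$ of stage $t$ with $P\le U$ and
  \begin{align}
    &\X(M^{y+1}), && \X(P^j,U^{\Delta-j}), \label{eq:x}\\
    &\Y((\neg U)^{y+1}), && \Y((\neg(M\vee P))^k,(\neg M)^{\Delta-k}).
    \label{eq:y}
  \end{align}
\end{definition}
Take $M=\{\lM\}$, $U=\{\lP,\lO\}$ and $P=\{\lP\}$ at stage $T$. The
constraints of $\Pi(x,y)$ at nodes of degree $\Delta$ say precisely that
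these formulas are a $(1,x+1)$-certificate for $\Rc_T$. We call these four
exclusions the \emph{axioms of $\Pi(x,y)$}.

First, a certificate passes through the quantifier without loss.

\begin{lemma}[Descent]\label{lem:descent}
  From a $(j,k)$-certificate for $\Rc_t$, with $t\ge0$, we can derive a
  $(j,k)$-certificate for $\Sn_{t-1}$.
\end{lemma}
\begin{proof}
  Use $\exists M,\exists U,\exists P$. Monotonicity gives
  $\exists P\le\exists U$. Apply \textsc{Receive} to~\eqref{eq:x}, using
  $\exists\top\equiv\top$ for the omitted arguments. Apply \textsc{Send}
  to~\eqref{eq:y}, using $\neg\exists\bot\equiv\top$ for the omitted
  arguments, and $\exists(M\vee P)\equiv\exists M\vee\exists P$. \qed
\end{proof}

To descend again we must exchange the roles of the two colors. This is the
only use of the modular law.

\begin{lemma}[Exchange]\label{lem:exchange}
  If $j+y\le\Delta$, then from a $(j,k)$-certificate for $\X$ we can derive a
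  $(k,j+y)$-certificate for $\Y$.
\end{lemma}
\begin{proof}
  Put $M'=\neg U$, $U'=\neg M$ and $P'=\neg(M\vee P)$, so that $P'\le U'$.
  The two exclusions required of $\Y$ are~\eqref{eq:y}, and
  $\X((\neg U')^{y+1})$ is the first exclusion in~\eqref{eq:x}. Since
  $\neg(M'\vee P')\equiv(P\vee M)\wedge U$, it remains to derive
  \[ \X\bigl(((P\vee M)\wedge U)^{j+y},\;U^{\Delta-j-y}\bigr). \]
  As $P\le U$, the rule \textsc{Modular} gives
  $(P\vee M)\wedge U\le P\vee(M\wedge U)$. By \textsc{Mono} and repeated use
  of \textsc{Cases}, it suffices to derive
  \[ \X\bigl(P^{j+y-i},\;(M\wedge U)^i,\;U^{\Delta-j-y}\bigr)
     \qquad\text{for } 0\le i\le j+y. \]
  If $i\ge y+1$, this follows from $\X(M^{y+1})$ by \textsc{Mono}. If
  $i\le y$, at least $j$ arguments are $P$ and all the others entail $U$, so
  it follows from $\X(P^j,U^{\Delta-j})$. \qed
\end{proof}

The formula $M\wedge U$ plays the part of the wildcard label
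of~\cite{bbhors}. From now on we fix
\[ q=\lceil(\Delta-x)/y\rceil-1,\qquad T=2q. \]
Note that $x+1+qy\le\Delta$, and that $T=2\Delta-2$ for maximal matching.

\begin{theorem}[Elimination]\label{thm:elim}
  From the axioms of $\Pi(x,y)$ we can derive a $(1+qy,\,x+1+qy)$-certificate
  for $\Sn_{-1}$.
\end{theorem}
\begin{proof}
  Descent followed by Exchange turns a $(j,k)$-certificate for $\Rc_t$ into
  a $(k,j+y)$-certificate for $\Rc_{t-1}$. Two such steps add $y$ to both
  parameters. Starting from $(1,x+1)$, after $2q$ steps we have the stated
  parameters at $\Rc_0$, and no parameter has exceeded $\Delta$. Apply
  Descent once more. \qed
\end{proof}

\section{Semantics}
\label{sec:semantics}

We first define models abstractly. We then put quantum algorithms into a
normal form, and construct a model from a sequence of them.

\begin{definition}[Model]
  A \emph{model} has, for each stage $t$, a bounded lattice $L_t$ with
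  $\bot\ne\top$, an order-reversing involution $\neg$, and symmetric
  relations $\Rc_t,\Sn_t\subseteq L_t^\Delta$. It also has maps
  $\exists:L_t\to L_{t-1}$ and an element of $L_T$ for each set of labels.
  These data must satisfy the rules of Section~\ref{sec:syntax}. The model is
  \emph{grounded} if every tuple in $\Rc_{-1}$ or $\Sn_{-1}$ has an entry
  equal to $\bot$.
\end{definition}
Groundedness says that the edges of a node are independent before any
communication has taken place.

\begin{lemma}\label{lem:nomodel}
  No grounded model satisfies the axioms of $\Pi(x,y)$.
\end{lemma}
\begin{proof}
  Such a model would contain the certificate $M,U,P$ of
  Theorem~\ref{thm:elim}. The first exclusions in~\eqref{eq:x}
  and~\eqref{eq:y} give $M=\bot$ and $U=\top$. The second exclusion
  in~\eqref{eq:x} then gives $P=\bot$. Now every argument of the second
  exclusion in~\eqref{eq:y} is $\top$, a contradiction. \qed
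\end{proof}

In the normal form, each edge holds a maximally entangled state of dimension
$d$ and all messages are classical. Given finite alphabets
$\Sigma_0,\dots,\Sigma_T$, let $\Ts_t=\Sigma_0\times\dots\times\Sigma_t$ be
the set of \emph{transcripts} of an edge at stage $t$. For $t<0$ it contains
only the empty transcript. A function on $\Ts_t$ is applied to a longer
transcript through its prefix. We write $\Tr$ for the trace, and $\tr$ for
the trace normalized by $\tr 1=1$.

\begin{definition}[Protocol]
  A \emph{protocol} consists of $d$, the alphabets, a labeling
  $\Sigma_T\to\Lambda$, and positive operators
  $E_t(\tau_1,\dots,\tau_\Delta)$ on $(\mathbb C^d)^{\otimes\Delta}$ for
  $0\le t\le T$ and $\tau_i\in\Ts_t$. With $E_{-1}=E_{-2}=1$, we require:
  \begin{enumerate}
  \item (Causality) Summing $E_t$ over the last letters of all $\Delta$
    transcripts gives $E_{t-2}$.
  \item (Symmetry) Permuting the transcripts permutes the tensor factors.
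  \end{enumerate}
\end{definition}
Here $E_t$ is the effect (POVM element) for a sender of stage $t$ to produce
its letters of the transcripts, given the letters of its neighbors. The
effect of the entire subtree behind a sender is given by
$\rho_{-1}=\rho_{-2}=1$ and
\begin{equation}\label{eq:rho}
  \rho_t(\tau_1)=\sum_{\tau_2,\dots,\tau_\Delta\in\Ts_t}
  \tr_{2,\dots,\Delta}\bigl[E_t(\tau_1,\dots,\tau_\Delta)\,
  \bigl(1\otimes\rho_{t-1}(\tau_2)\otimes\dots\otimes
  \rho_{t-1}(\tau_\Delta)\bigr)\bigr].
\end{equation}
These operators are positive, and for $t\ge0$ and $\sigma\in\Ts_{t-1}$,
\begin{equation}\label{eq:sum}
  \sum_{m\in\Sigma_t}\rho_t(\sigma m)=\rho_{t-2}(\sigma).
\end{equation}
Indeed, summing over the last letters replaces $E_t$ by $E_{t-2}$
in~\eqref{eq:rho}, which settles $t=0$. For $t\ge1$, summing over the
preceding letters of $\tau_2,\dots,\tau_\Delta$ then replaces $\rho_{t-1}$ by
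$\rho_{t-3}$, by induction.

Let $\A_t$ be the algebra of functions from $\Ts_t$ to $d\times d$ matrices,
so that $\A_{t-1}\subseteq\A_t$. For $a\in\A_t$ put
$a^R=\rho_t^{1/2}a\rho_t^{1/2}$ and $a^S=\rho_{t-1}^{1/2}a\rho_{t-1}^{1/2}$.
Define
\begin{align*}
  \omega^R_t(a_1,\dots,a_\Delta)&=\sum_{\tau_1,\dots,\tau_\Delta\in\Ts_t}
    \tr\Bigl[E_{t-1}(\tau_1,\dots,\tau_\Delta)\bigotimes_i a_i^R(\tau_i)\Bigr],\\
  \omega^S_t(a_1,\dots,a_\Delta)&=\sum_{\tau_1,\dots,\tau_\Delta\in\Ts_t}
    \tr\Bigl[E_{t}(\tau_1,\dots,\tau_\Delta)\bigotimes_i a_i^S(\tau_i)\Bigr],\\
  \langle a,c\rangle_t&=\sum_{\tau\in\Ts_t}\tr\bigl[a^R(\tau)\,c^S(\tau)\bigr].
\end{align*}

\begin{lemma}\label{lem:identities}
  The functionals $\omega^R_t,\omega^S_t$ are symmetric states on
  $\A_t^{\otimes\Delta}$, with
  \begin{equation}\label{eq:marg}
    \omega^R_t(a,1,\dots,1)=\langle a,1\rangle_t,\qquad
    \omega^S_t(a,1,\dots,1)=\langle 1,a\rangle_t.
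  \end{equation}
  For $t\ge0$ there is a positive linear map $\Phi:\A_t\to\A_{t-1}$ with
  $\Phi1\le1$ such that, for $a,a_i\in\A_t$ and $c,c_i\in\A_{t-1}$,
  \begin{align}
    \omega^R_t(a_1,\dots,a_\Delta)&=\omega^S_{t-1}(\Phi a_1,\dots,\Phi a_\Delta),
      \label{eq:recv}\\
    \omega^S_t(c_1,\dots,c_\Delta)&=\omega^R_{t-1}(c_1,\dots,c_\Delta),
      \label{eq:send}\\
    \langle a,c\rangle_t&=\langle c,\Phi a\rangle_{t-1}. \label{eq:adj}
  \end{align}
\end{lemma}
\begin{proof}
  Positivity and symmetry are inherited from $E_t$. The second identity
  in~\eqref{eq:marg} is~\eqref{eq:rho}. For the first, apply~\eqref{eq:sum}
  to $\tau_2,\dots,\tau_\Delta$ and then use the definition of $\rho_{t-1}$.
  At stage $-1$ both are immediate. Taking inverses on supports, put
  \[ (\Phi a)(\sigma)=\rho_{t-2}(\sigma)^{-1/2}
     \Bigl(\sum_{m\in\Sigma_t}a^R(\sigma m)\Bigr)\rho_{t-2}(\sigma)^{-1/2}. \]
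  By~\eqref{eq:sum}, $\Phi1\le1$ and each $\rho_t(\sigma m)$ is supported
  within $\rho_{t-2}(\sigma)$. Hence $(\Phi a)^S(\sigma)$, formed at stage
  $t-1$, equals $\sum_m a^R(\sigma m)$. Also $c^S$ formed at stage $t$ equals
  $c^R$ formed at stage $t-1$. The first fact gives~\eqref{eq:recv}, the
  second together with causality gives~\eqref{eq:send}, and the two facts
  give~\eqref{eq:adj}. Finally~\eqref{eq:marg} and~\eqref{eq:send} show that
  all the functionals have the same total mass, which is $1$ at stage $-1$.
  \qed
\end{proof}

For $I\subseteq\Lambda$ let $z_I\in\A_T$ be the indicator of the transcripts
whose label is in $I$. Each axiom of $\Pi(x,y)$ is an exclusion of sets of
labels $I_1,\dots,I_\Delta$. Its \emph{probability} is the value of
$\omega^R_T$ or $\omega^S_T$, as appropriate, on
$z_{I_1},\dots,z_{I_\Delta}$. The \emph{error} of a protocol is the largest
of these four probabilities. Its \emph{weight} is the largest of the numbers
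\[ w_t=\frac1d\sum_{\tau\in\Ts_t}\rank K_t(\tau)\cdot\|K_t(\tau)\|^2,
   \qquad\text{where } K_t=\rho_t^{1/2}\rho_{t-1}^{1/2}. \]

\begin{construction}[Protocol of an Algorithm]\label{con:protocol}
  Take a $T$-round algorithm of spread at most $s$, and an edge of an
  $n$-node tree whose ball of radius $T+4$ is that of the $\Delta$-regular
  tree. Give the nodes of this ball independent uniform identifiers and port
  numberings. There is a protocol of weight at most $3\cdot2^s$ whose error
  is at most the probability that a constraint of $\Pi(x,y)$ fails at an
  endpoint of the edge.
\end{construction}
The protocol teleports all quantum messages and lets the two colors take
turns. The proof is in Appendix~\ref{app:protocol}. We come now to the main
construction, in which neither $d$ nor the alphabets are bounded.

\begin{construction}[Limit Model]\label{con:limit}
  From a sequence of protocols of weight at most $W$ whose errors tend to
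  zero, we can construct a grounded model of the axioms of $\Pi(x,y)$.
\end{construction}
We use three standard facts about von Neumann algebras~\cite{ap,takesaki}.
All limits are taken along a fixed nonprincipal ultrafilter.
\begin{enumerate}
\item[(F1)] Given a sequence of finite-dimensional $C^*$-algebras with
  faithful tracial states $\theta$, the bounded sequences modulo those with
  $\lim\theta(u^*u)=0$ form a von Neumann algebra, the \emph{tracial
  ultraproduct}. On it $\lim\theta$ is a faithful normal tracial state.
  Positive elements lift to bounded positive sequences.
\item[(F2)] In a von Neumann algebra with a faithful normal tracial state,
  the left and right supports of an element have equal trace, and the
  lattice of projections is modular.
\item[(F3)] A positive functional $f$ dominated by a normal one is normal.
  For such $f$ and $u\ge0$, we have $f(u)=0$ if and only if $f(\supp u)=0$.
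\end{enumerate}

\begin{proof}
  \emph{Lattices.} Fix a stage $t$ and one protocol. For each transcript take
  a singular value decomposition $K_t=V_RDV_S^*$. Here $D$ is positive and
  invertible of size $\rank K_t$, and $V_R,V_S$ are isometries into
  $\mathbb C^d$. Consider the direct sum, over all transcripts, of the matrix
  algebras of these sizes. On it define
  \[ \theta(u)=\frac1{w_td}\sum_\tau\|K_t(\tau)\|^2\Tr u(\tau),
     \qquad h(\tau)=\frac{w_t\,D(\tau)^2}{\|K_t(\tau)\|^2}, \]
  omitting the transcripts with $K_t=0$. Then $\theta$ is a faithful tracial
  state, $0\le h\le W$, and
  \begin{equation}\label{eq:pair}
    \langle a,c\rangle_t=\sum_\tau\tr[K_t^*aK_tc]
    =\theta\bigl(h^{1/2}\,V_R^*aV_R\,h^{1/2}\,V_S^*cV_S\bigr).
  \end{equation}
  In particular $\theta(h)=1$. Let $\N_t$ be the tracial ultraproduct of these
  algebras, and write $\theta$ also for its trace. The elements $h$ form a
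  bounded sequence, so they define $h\in\N_t$. This is where the bound on the
  weight is needed. Let $L_t$ be the lattice of projections below
  $e=\supp h$. It is modular by (F2), and $e\ne0$.

  \emph{Negation.} Put $\neg A=e-\supp(h^{1/2}Ah^{1/2})$. For $A,B\in L_t$,
  \[ B\le\neg A\iff Bh^{1/2}A=0\iff A\le\neg B. \]
  So $\neg$ reverses order and $A\le\neg\neg A$. Since $h^{1/2}$ is injective
  on the range of $e$, the element $h^{1/2}A$ has right support $A$. Its left
  support is $e-\neg A$. By (F2), $\theta(\neg A)=\theta(e)-\theta(A)$. Thus
  $\neg\neg A$ and $A$ have the same trace, and are equal by faithfulness.

  \emph{Representatives.} A \emph{test} is a bounded sequence $a$ of positive
  elements of the algebras $\A_t$. It determines two elements of $L_t$,
  \[ [a]_R=\supp(e\,V_R^*aV_R\,e),\qquad [a]_S=\supp(e\,V_S^*aV_S\,e). \]
  Both maps take sums to joins and $1$ to $e$. Both are onto: lift a
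  projection to a positive sequence $u$, and take $V_RuV_R^*$ or $V_SuV_S^*$.
  For positive $u,v\in e\N_te$, faithfulness shows that
  $\theta(h^{1/2}uh^{1/2}v)=0$ exactly when $(\supp v)h^{1/2}(\supp u)=0$.
  Hence by~\eqref{eq:pair},
  \begin{equation}\label{eq:perp}
    \lim\langle a,c\rangle_t=0\iff[c]_S\le\neg[a]_R\iff[a]_R\le\neg[c]_S.
  \end{equation}

  \emph{Exclusions.} Declare that
  \[ \Rc_t([a_1]_R,\dots,[a_\Delta]_R)
     \iff\lim\omega^R_t(a_1,\dots,a_\Delta)=0. \]
  To see that this is well defined, fix tests $a_2,\dots,a_\Delta$ and let
  $\pi=V_RV_R^*$. By~\eqref{eq:marg} and~\eqref{eq:pair},
  $\omega^R_t(1-\pi,1,\dots,1)=0$. By the Cauchy--Schwarz inequality we may
  therefore replace $a_1$ by $\pi a_1\pi$. So the limit equals
  $f(V_R^*a_1V_R)$, where
  \[ f(u)=\lim\omega^R_t(V_RuV_R^*,a_2,\dots,a_\Delta). \]
  The functional $f$ is positive. If $C$ bounds
  $\|a_2\|\cdots\|a_\Delta\|$, then $f(u)\le C\,\theta(hu)$ for $u\ge0$, again
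  by~\eqref{eq:marg} and~\eqref{eq:pair}. Thus $f$ descends to a normal
  functional on $\N_t$ with $f(1-e)=0$, and $f(u)=f(eue)$. By (F3) the limit
  vanishes exactly when $f([a_1]_R)=0$. Changing one argument at a time, we
  see that $\Rc_t$ is well defined and satisfies \textsc{Mono}. It satisfies
  \textsc{Cases} because sums of tests represent joins. Define $\Sn_t$ in the
  same way from $\omega^S_t$ and $[-]_S$. The same proof applies.

  \emph{Quantifier.} Put $\exists[a]_R=[\Phi a]_S$. For a test $c$ of stage
  $t-1$, equations~\eqref{eq:adj} and~\eqref{eq:perp} give
  \begin{equation}\label{eq:galois}
    [c]_R\le\neg[\Phi a]_S\ \text{ in }L_{t-1}
    \iff[c]_S\le\neg[a]_R\ \text{ in }L_t.
  \end{equation}
  As $[c]_R$ ranges over all of $L_{t-1}$, this shows that $\exists$ is well
  defined and monotone. It preserves $\bot$ and joins because $\Phi$ is
  linear. If $[c]_R=\neg\exists\top$, then~\eqref{eq:galois} gives
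  $[c]_S=\bot$, so $\lim\langle1,c\rangle_t=0$. But
  $\langle1,c\rangle_t=\langle c,1\rangle_{t-1}$ by~\eqref{eq:marg}
  and~\eqref{eq:send}. Hence $[c]_R=\bot$, that is, $\exists\top=\top$.

  The rule \textsc{Receive} is~\eqref{eq:recv}. For \textsc{Send}, assume
  $\Sn_t(\neg A_1,\dots,\neg A_\Delta)$, and choose tests $c_i$ of stage $t-1$
  with $[c_i]_R=\neg\exists A_i$. By~\eqref{eq:galois},
  $[c_i]_S\le\neg A_i$ in $L_t$. So
  $\lim\omega^S_t(c_1,\dots,c_\Delta)=0$ by \textsc{Mono}, and the conclusion
  follows from~\eqref{eq:send}.

  \emph{The last and first stages.} The compressions $V_R^*z_IV_R$ and
  $V_S^*z_IV_S$ define the same central projection $\bar z_I$ of $\N_T$.
  Interpret $I$ as $e\bar z_I=[z_I]_R=[z_I]_S$. This interpretation preserves
  unions, and $\neg(e\bar z_I)=e(1-\bar z_I)$ by centrality. The axioms hold
  because the errors tend to zero. At stage $-1$ we have $K_{-1}=1$, so we
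  may take $V_R=V_S=h=1$. Both states are then the product of the traces of
  their arguments, and the model is grounded because $\theta$ is faithful.
  \qed
\end{proof}

Together, the derivation and the two constructions give the lower bound.

\begin{theorem}[Lower Bound]\label{thm:main}
  Fix $\Delta,x,y$ and $s$. For each $n$ take an algorithm for $\Pi(x,y)$ with
  spread at most $s$ and at most $2\lceil(\Delta-x)/y\rceil-2$ rounds. Then
  its least success probability, over two-colored $n$-node trees of maximum
  degree at most $\Delta$ with ports and distinct identifiers, tends to $0$
  as $n\to\infty$.
\end{theorem}
\begin{proof}
  Adding idle rounds, assume that there are exactly $T$ rounds. By
  Lemma~\ref{lem:nomodel} and Construction~\ref{con:limit}, there is an
  $\varepsilon>0$ such that every protocol of weight at most $3\cdot2^s$ has
  error at least $\varepsilon$.

  Fix an integer $\ell$. For large $n$ there is an $n$-node tree of maximum
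  degree $\Delta$ containing $\ell$ disjoint balls as in
  Construction~\ref{con:protocol}, joined by paths at their leaves. Choose the
  ports and identifiers in these balls independently and uniformly, and give
  the other nodes distinct unused identifiers. At the center of each ball a
  constraint fails with probability at least $\varepsilon$. These events
  depend on disjoint sets of nodes and edges, so they are independent. Two
  identifiers coincide with probability $O(1/n)$. Hence on some instance with
  distinct identifiers the success probability is at most
  $(1-\varepsilon)^\ell+O(1/n)$. Since $\ell$ was arbitrary, the theorem
  follows. \qed
\end{proof}

For maximal matching the bound is attained classically. The black nodes
propose to their neighbors one at a time, and each white node accepts one of
the first proposals that it receives. This takes $2\Delta-1$
rounds~\cite{bo}. Appendix~\ref{app:limited} proves the following
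consequence for concrete resources.

\begin{corollary}\label{cor:limited}
  Fix $\Delta\ge2$ and $b$. Consider $b$-limited algorithms whose success
  probability is bounded away from zero as $n\to\infty$. On graphs of maximum
  degree $\Delta$ and for all large $n$, they need
  \begin{enumerate}
  \item at least $2\Delta-1$ rounds for maximal matching, even on two-colored
    trees;
  \item at least $\lfloor\Delta/2\rfloor$ rounds for maximal independent set,
    with $N\ge n^2$.
  \end{enumerate}
\end{corollary}

\section{Related and Future Work}
\label{sec:related}

The closest classical work is that of Balliu et al.~\cite{bbhors} and of
Brandt and Olivetti~\cite{bo}. The encoding by $\lM,\lP,\lO$, the relaxed
matchings, the idea of counting wildcards and the value $2\Delta-1$ are all
theirs. What Section~\ref{sec:derive} adds is a derivation that avoids
distributivity. Their bounds are stronger than ours in one respect: they say
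explicitly how large $n$ must be, whereas our use of a limit gives no rate.

Most lower bounds for distributed quantum algorithms use only causality or
bounded dependence~\cite{gkm}. These include the transfer of the bound of
Kuhn, Moscibroda and Wattenhofer~\cite{kmw,lp}, and the recent bounds for the
Lov\'asz local lemma~\cite{bg} and for coloring rooted trees~\cite{fmz}. They
need no hypothesis on entanglement, but for matching they have not gone
beyond a logarithm of $\Delta$.

Two recent papers use the quantum formalism itself. Coiteux-Roy et
al.~\cite{prob1} rule out fast anonymous algorithms that color cycles with
probability one. Like us, they replace quantum messages by teleportation.
Their argument depends on the dimension, and~\cite{fls} shows that it must.
Gur and Li~\cite{gl} prove a bound that allows error, for one-way one-round
algorithms. Theorem~\ref{thm:main} allows error and many rounds, at the price
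of bounded spread.

Entanglement spread was introduced to bound the communication needed to
transform states when maximally entangled states are free~\cite{hw,harrow}.
Our estimate for $b$-limited algorithms is that argument. Coudron and
Harrow~\cite{ch} simulate arbitrary shared entanglement by maximally
entangled states, but their overhead grows as the error shrinks, so it does
not remove our hypothesis. Tracial ultraproducts are a standard way to take
limits of strategies for synchronous nonlocal games~\cite{kps}. Here we use
one at every stage, together with a density $h$, because the states that
arise during a run need not be maximally entangled.

The main remaining problem is unbounded spread, as found in embezzling
states~\cite{embezzle}. Appendix~\ref{app:example} shows that the reasoning
in Lemma~\ref{lem:exchange} can fail for a general state of infinite Schmidt
rank. We do not know whether an algorithm can exploit this failure. It would
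also be useful to know which other classical proofs can be carried out in
\mel{}, for instance the bound for maximal independent set on
trees~\cite{hide}.

\appendix

\section{Details of the Normal Form}
\label{app:protocol}

We prove Construction~\ref{con:protocol}. First we modify the algorithm in
three ways, none of which changes its output distribution.
\begin{enumerate}
\item Every quantum message is teleported, using additional maximally
  entangled states on its edge. Each edge now starts with one maximally
  entangled state, of some dimension $d$, and all messages are classical.
\item At stage $t$ the senders perform their steps $t-1$ and $t$, or only
  step $0$ if $t=0$. These steps use the neighbors' steps up to $t-1$, which
  were completed by stage $t-1$. The colors are ordered so that white sends
  at stage $T$. It then also sends the output label of each edge.
\item At each stage a sender also forwards its view, that is, all the
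  identifiers and port numbers that it has learned, arranged by ports.
\end{enumerate}
Let $\Sigma_t$ be the set of messages that can be sent on an edge at stage
$t$.

\emph{The operators.} Consider a sender of stage $t$ with degree $\Delta$,
a random identifier and a random port numbering. Let
$E_t(\tau_1,\dots,\tau_\Delta)$ be the effect, on its halves of the $\Delta$
entangled states, for it to send its letters of these transcripts when it
receives the other letters. Causality holds because its operation at stage
$t$ preserves the trace when summed over outcomes. Symmetry holds because the
ports are uniformly random. For black nodes we take the transpose of this
effect, which preserves both properties and positivity.

The expectation of $a\otimes c$ in the maximally entangled state is
$\tr(ac^{\mathsf T})$. For fixed transcripts, the effects of different nodes
act on different registers. By induction on $t$, \eqref{eq:rho} is therefore
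the effect of the sender's entire side of an edge on its half of the edge's
state, transposed if the sender is black. For the same reason
$\omega^R_T(z_{I_1},\dots,z_{I_\Delta})$ is the probability that the edges of
the black endpoint have labels in $I_1,\dots,I_\Delta$. Likewise
$\omega^S_T$ gives the probabilities at the white endpoint. This proves the
claim about the error.

\emph{The weight.} First fix the identifiers and ports, and let
$\rho_t,\rho_{t-1}$ be the effects of the two sides in this instance. After
purification, the unnormalized state shared by the two sides on transcript
$\tau$ has as its Schmidt coefficients the singular values of
$K_t(\tau)/\sqrt d$. The probability of $\tau$ times $r\lambda$ is therefore
$\rank K_t(\tau)\,\|K_t(\tau)\|^2/d$. So $w_t$ is the expectation of
$r\lambda$.

The teleportation outcomes are uniform and independent of everything else.
Given them, the shared state differs from that of the original algorithm by
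local isometries and unused maximally entangled states. Neither changes
$r\lambda$. For $t<T$ the endpoints have sent $t+1$ and $t$ of the original
messages, so $w_t\le2^s$. At stage $T$ both have sent $T$ original messages,
and the same bound holds if the output label is left out of the transcript.
Including the label splits $\rho_T$ into three positive summands. For each
of them the operator $K_T^*K_T=\rho_{T-1}^{1/2}\rho_T\rho_{T-1}^{1/2}$ is
dominated by the original one, so its rank and norm are no larger. Hence
$w_T\le3\cdot2^s$.

Now average over identifiers and ports. The effect of a side on a transcript
is zero unless its view is the one recorded in that transcript. All instances
with this view give the same effect. Averaging thus multiplies the two
effects by the probabilities of the two views, which concern disjoint sets of
nodes. It multiplies $\|K_t\|^2$ by their product and leaves the rank
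unchanged. So $w_t$ for the protocol is the average of its values on the
instances, and is at most $3\cdot2^s$. \qed

\section{Details of Limited Algorithms}
\label{app:limited}

\begin{lemma}\label{lem:limited}
  A $b$-limited algorithm can be run, with the same number of rounds and the
  same outputs, so that it has spread at most $2b$.
\end{lemma}
\begin{proof}
  Let every message also carry all the identifiers, ports, random bits and
  first-phase outcomes known to its sender. Fix an edge of a tree and the
  messages sent across it so far. Operations outside the causal past of these
  messages can be postponed. After purification they are isometries local to
  one side, so we ignore them. The classical transcript determines all the
  random bits and first-phase outcomes in the causal past.

  Given these data, the first-phase operations produce a pure stabilizer
  state together with maximally entangled pairs. The nonzero Schmidt
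  coefficients of a stabilizer state across any partition of its qubits are
  equal~\cite{stab}. Hence $r\lambda=1$ at this point. The purified second
  phase consists of local isometries and at most $b$ transfers of a qubit
  across the edge.

  Let $\sigma_{AQ}$ be a state on a system $A$ and a qubit $Q$. Then
  $\sigma_{AQ}\le2\,\sigma_A\otimes1$, and $\sigma_A$ is the sum of two
  compressions of $\sigma_{AQ}$. So the ranks of $\sigma_A$ and $\sigma_{AQ}$
  differ by a factor of at most $2$, and so do their norms. Each transfer
  thus multiplies $r\lambda$ by at most $4$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:limited}]
  Part 1 follows from Lemma~\ref{lem:limited} and Theorem~\ref{thm:main} with
  $x=0$ and $y=1$. (The proof of the theorem applies equally to any infinite
  set of values of $n$.)

  For part 2, let $\Delta'=\lfloor\Delta/2\rfloor+1$. The line graph of a
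  two-colored tree of maximum degree $\Delta'$ has maximum degree at most
  $\Delta$. Its maximal independent sets are the maximal matchings of the
  tree. Suppose that a $b$-limited algorithm finds such a set in $T'$ rounds.
  Take trees with $n+1$ nodes and identifiers from $\{1,\dots,n+1\}$, and let
  each white node simulate its incident edges. The identifier of an edge is
  formed from that of its white endpoint and the port number. For large $n$
  it fits in the range $\{1,\dots,n^2\}$.

  In one preliminary round, each black node tells its neighbors its degree,
  and distributes the maximally entangled states for the pairs of edges that
  meet at it. Each simulated round then takes two rounds, with the black
  nodes as relays. The simulation is $(\Delta'-1)b$-limited. By part 1,
  $2T'+1\ge2\Delta'-1$, so $T'\ge\lfloor\Delta/2\rfloor$. \qed
\end{proof}

\section{Details of the Obstruction at Unbounded Spread}
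\label{app:example}

Let $H$ have an orthonormal basis $e_1,f_1,e_2,f_2,\dots$, and consider the
vector
\[ \psi=\sum_{i\ge j}2^{-i-j}f_i\otimes e_j
       +\sum_{i<j}2^{-i-j}e_i\otimes f_j \]
as the unnormalized state of a node of degree two. For projections $A,B$ on
$H$, let $\X(A,B)$ mean $(A\otimes B)\psi=0$. Let $M$ project onto the closed
span of the $f_i$, and $U$ onto that of the $e_i+f_i$. Let $P\le U$ project
onto the vectors in the range of $U$ that are orthogonal to
$v=\sum_i2^{-i}(e_i+f_i)$. Then $(M\otimes M)\psi=0$ and
$(U\otimes U)\psi=\frac14v\otimes v$. So $\X(M,M)$, $\X(P,U)$ and $\X(U,P)$
hold, while $\X(U,U)$ fails.

The orthogonal complement of $M\vee P$ is spanned by $g=\sum_i2^{-i}e_i$.
Contract either factor of $\psi$ with a vector of $H$. The coefficient of
$e_i$ in the result is $2^{-i}$ times a tail of a convergent series, so the
result is never a nonzero multiple of $g$. It follows that a projection on
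one factor that excludes $M\vee P$ on the other already annihilates $\psi$.
If negation is read as annihilation, then $\neg\neg(M\vee P)=\top$. The
exclusion needed in Lemma~\ref{lem:exchange} becomes $\X(U,U)$, which is
false. This is an obstruction to our argument only. It does not give a
faster algorithm.

\end{document}
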